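\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\z}{\mathsf z}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\begin{document}

\title{Strong Approximation in the CLT in Free Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the free counterpart of the Koml\'os--Major--Tusn\'ady theorem. A random walk with bounded free steps can be coupled with a free Brownian motion so that the error after $n$ steps is $O(\sqrt{\log n})$ in operator norm. For identically distributed steps the error can be kept bounded for all times if and only if the third moments vanish, and we find the exact asymptotics of the least mean square error. The proofs rest on an Edgeworth type expansion of the whole path, valid for non-commuting tuples and for dependent steps. We apply it to unbounded steps, under optimal moment conditions, and to the free empirical process.
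\end{abstract}

\maketitle

\section{Introduction}

The quantitative side of Voiculescu's free central limit theorem \cite{Vo85} has been developed along the lines of the classical theory. Bercovici and Voiculescu \cite{BV} discovered superconvergence to the semicircle law. Berry--Esseen bounds are due to Kargin \cite{Ka} and to Chistyakov and G\"otze \cite{CG08}, and Maejima and Sakuma \cite{MS} recently reached the classical order for non-identically distributed summands. Chistyakov and G\"otze \cite{CG13} established Edgeworth expansions. For several non-commuting variables, rates were obtained by operator-valued methods \cite{BM} and by free Stein kernels \cite{FN,Ce}. These results describe the sum at one fixed time.

In classical probability the next step is strong approximation: the whole random walk is constructed together with a Brownian motion so that the paths stay close. The optimal rates were found by Koml\'os, Major and Tusn\'ady \cite{KMT}. They were extended to non-identically distributed \cite{Sa}, vector-valued \cite{Ei,Za} and dependent \cite{BLW} summands. In the free case, Speicher \cite{Sp} proved convergence of the joint moments to those of free Brownian motion. We know of no earlier rate for a coupling of the paths. Coupling the steps one at a time gives only $O(\sqrt n)$.

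In this paper we determine the optimal rates of strong approximation for free random variables. They differ from the classical ones. For bounded steps the classical order $\log n$ becomes $\sqrt{\log n}$, and the only obstruction to a bounded error is the third moment. The first Edgeworth term of \cite{CG13} reappears at each of the $\log n$ scales of the path, and these contributions add in mean square.

We do not use the dyadic scheme of \cite{KMT}. We interpolate between the walk and the Brownian motion by a stochastic heat equation in the time variable of the walk, and we realize this interpolation by an ordinary differential equation for operators. Transport along a diffusion goes back to Otto and Villani \cite{OV} and Kim and Milman \cite{KM}; see \cite{Sh} for a multiscale version and \cite{Bo} for its use in the classical CLT. Free transport by power series was introduced by Guionnet and Shlyakhtenko \cite{GS} and developed by means of flows in \cite{DGS,Je}. These works start from a potential. Here the velocity is built from free cumulants and Voiculescu's conjugate variables of higher order \cite{Vo98}, with bounds that do not depend on the number of steps.

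Section~2 contains the results and Section~3 the auxiliary facts. In Section~4 we expand the velocity, and in Section~5 we construct the coupling. Section~6 treats bounded free summands and Section~7 the exact constant. Sections~8 and 9 are devoted to unbounded summands and to the empirical process.

\section{Results}

A probability space $(\mathcal M,\tau)$ is a von Neumann algebra with a faithful normal tracial state. An \emph{extension} is a larger probability space whose trace restricts to $\tau$. We write $\|x\|$ for the operator norm and $\|x\|_2=\tau(x^*x)^{1/2}$. The norm of a tuple is the largest norm of its entries. By $c,c_1,c_2$ we denote absolute positive constants and by $c(d)$ constants depending on $d$ only. The values of $c$ and $c(d)$ may change from line to line.

A \emph{free Brownian motion} $B=(B_1,\dots,B_d)$ is a centered semicircular family with $\tau(B_a(s)B_{a'}(t))=\delta_{aa'}\min(s,t)$. A \emph{coupling} is a realization of given variables and of $B$ in one probability space, as in the definition of the free Wasserstein distance \cite{BiV}. Throughout, $X_j=(X_{j,1},\dots,X_{j,d})$ are tuples of self-adjoint operators and $S_n=X_1+\dots+X_n$.

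Let us recall the classical picture for independent, identically distributed, standardized real variables (see \cite[Chapter 2]{CR}). If they have an exponential moment, there is a coupling with $S_n-B(n)=O(\log n)$ almost surely. The order $o(\log n)$ is possible only for Gaussian steps. A moment of order $p>2$ gives $o(n^{1/p})$. For $p=2$ the best general rate is $o(\sqrt{n\log\log n})$.

Our first result is the free version for bounded summands.

\begin{theorem}\label{T1}
Let $X_1,X_2,\dots$ be a finite or infinite sequence of free tuples such that $\|X_j\|\le b$, $\tau(X_{j,a})=0$ and
\[
\tau(X_{j,a}X_{j,a'})=\sigma_j^2\delta_{aa'},\qquad
|\tau(X_{j,a}X_{j,a'}X_{j,a''})|\le\gamma\sigma_j^2
\]
for all indices. Put $V_n=\sigma_1^2+\dots+\sigma_n^2$. Then some extension contains a free Brownian motion such that, for all $0\le k<n$,
\begin{equation}\label{main}
\|S_n-S_k-B(V_n)+B(V_k)\|\le c(d)\Big(b+\gamma\log^{1/2}\Big(2+\frac{V_n-V_k}{b^2}\Big)\Big).
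\end{equation}
\end{theorem}

One may always take $\gamma=b$. The logarithm cannot be removed, and in mean square we can identify its coefficient. Write
\[
|m_3|^2:=\sum_{a,a',a''}|\tau(X_{1,a}X_{1,a'}X_{1,a''})|^2,\qquad
W_n^2:=\inf\frac1n\sum_{k=1}^n\sum_{a=1}^d\|S_{k,a}-B_a(k)\|_2^2,
\]
where the infimum is taken over all couplings.

\begin{theorem}\label{T2}
Let the $X_j$ be free, identically distributed, bounded and centered, with identity covariance matrix. Then
\[
\lim_{n\to\infty}\frac{W_n^2}{\log n}=\frac{|m_3|^2}{6\sqrt3\,\pi}.
\]
\end{theorem}

The two theorems immediately give a dichotomy.

\begin{corollary}\label{C1}
Let the assumptions of Theorem~\ref{T2} hold. If $|m_3|=0$, there is a coupling with
\[
\sup_{n\ge1}\|S_n-B(n)\|\le c(d)\|X_1\|.
\]
If $|m_3|\ne0$, then for large $n$ the infimum over all couplings of $\max_{k\le n}\|S_k-B(k)\|$ lies between $c(d)^{-1}|m_3|\sqrt{\log n}$ and $c(d)|m_3|\sqrt{\log n}$.
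\end{corollary}

For example, the partial sums of free Haar unitaries stay within a bounded distance of a circular Brownian motion forever.

Both theorems come from an expansion in which no freeness is assumed. Let $\mathcal I=\{1,\dots,n\}\times\{1,\dots,d\}$ and $H=\mathbb R^{\mathcal I}$, with standard basis $(\delta_i)$ and $\ell^p$-norms $|\cdot|_p$. For a family $\xi=(\xi_i)_{i\in\mathcal I}$ write $\xi(f)=\sum f_i\xi_i$. Denote by $\kappa(f_1,\dots,f_r)$ the free cumulant $\kappa_r(\xi(f_1),\dots,\xi(f_r))$; an index $i$ used as an argument stands for $\delta_i$. We assume that the $\xi_i$ are bounded and self-adjoint and that, for some $K\ge1$,
\begin{equation}\label{K}
\begin{gathered}
\tau(\xi_i)=0,\qquad \tau(\xi_i\xi_j)=\delta_{ij},\\
K_r:=\max_i\sum_{i_2,\dots,i_r}|\kappa(i,i_2,\dots,i_r)|\le K^{r-2},\quad r\ge3 .
\end{gathered}
\end{equation}
Let $L$ be the operator on $\mathbb R^n$ given by
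\[
Lf(x)=2f(x)-f(x-1)-f(x+1),\qquad f(0):=f(1),\quad f(n+1):=0,
\]
and let $P_t=e^{-tL}$. On $H$ these operators act on the first coordinate. For a standard semicircular family $Y=(Y_i)$, that is, a family of free standard semicircular variables, put $\wick{Y(f)Y(g)}=Y(f)Y(g)-\langle f,g\rangle$.

\begin{theorem}\label{T3}
Assume \eqref{K}. There are a number $t_0=cK^4$ and, in some extension, a standard semicircular family $(Y_i)_{i\in\mathcal I}$ with the following property. Define
\begin{equation}\label{Q}
Q(f):=\int_{t_0}^\infty\sum_{j,k\in\mathcal I}\kappa(LP_tf,j,k)\,\wick{Y(P_t\delta_k)Y(P_t\delta_j)}\,dt .
\end{equation}
If $f$ is the indicator of $J\times\{a\}$, where $J\subset\{1,\dots,n\}$ is an interval, then
\begin{equation}\label{exp}
\|\xi(f)-Y(f)-Q(f)\|\le cK,\qquad \|Q(f)\|\le cK_3\log^{1/2}(2+|J|).
\end{equation}
\end{theorem}

The constants depend neither on $n$ nor on $d$. The first correction in \cite{CG13} corresponds to replacing a standard semicircular variable $s$ by $s+m_3(s^2-1)/(3\sqrt n)$. The term $Q$ is its analogue for the path; see \eqref{Qeig} below.

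We turn to unbounded summands. We say that $x_n=O(b_n)$ \emph{almost uniformly} (a.u.) if for each $\varepsilon>0$ there is a projection $e$ with $\tau(1-e)<\varepsilon$ and $\sup_n\|x_ne\|/b_n<\infty$. The relation $x_n=o(b_n)$ a.u. is defined in the same way. Let $\nu$ be the sum of the distributions of $|X_{1,1}|,\dots,|X_{1,d}|$, and let $T(t)=\int_{[0,t]}x^3\,\nu(dx)$.

\begin{theorem}\label{T4}
Let the $X_j$ be free, identically distributed, square integrable and centered, with identity covariance matrix. Let $0<b_n\uparrow\infty$, with $b_n/\sqrt n$ non-increasing. If
\begin{equation}\label{tail}
\sum_n\nu((b_n,\infty))<\infty\quad\text{and}\quad T(2b_n)\log^{1/2}(2+n/b_n^2)=O(b_n),
\end{equation}
then there is a coupling with $S_n-B(n)=O(b_n)$ a.u. Conversely, if such a coupling exists, then $\sum_n\nu((Cb_n,\infty))<\infty$ for some $C$.
\end{theorem}

\begin{corollary}\label{C2}
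Let the $X_j$ be as in Theorem~\ref{T4}, and let $2\le p<\infty$ and $0<\alpha\le2$.
\begin{enumerate}
\item A coupling with $S_n-B(n)=o(n^{1/p})$ a.u. exists if and only if $\int x^p\,d\nu<\infty$.
\item A coupling with $S_n-B(n)=O(\log^{1/\alpha}(n+1))$ a.u. exists if and only if $\int e^{\lambda x^\alpha}d\nu<\infty$ for some $\lambda>0$.
\end{enumerate}
\end{corollary}

In contrast to the classical case, the endpoint $p=2$ is included.

The second theorem of \cite{KMT} approximates the empirical process with error $n^{-1/2}\log n$. Let $\omega_1,\dots,\omega_n$ be free and uniformly distributed on $[0,1]$, and put $E(t)=\sum_j\one_{[0,t]}(\omega_j)$. A \emph{free Brownian bridge} is a process $B^\circ$ distributed as $B(t)-tB(1)$, $0\le t\le 1$, with $d=1$.

\begin{theorem}\label{T5}
For large $n$, the infimum over all couplings of
\[
\sup_{0\le t\le1}\big\|n^{-1/2}(E(t)-nt)-B^\circ(t)\big\|
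\]
lies between $c^{-1}\sqrt{(\log n)/n}$ and $c\sqrt{(\log n)/n}$.
\end{theorem}

\begin{remark}
The lower bounds use that $\tau$ is a trace. On the full Fock space, with the vacuum state, the centered free Poisson process differs from a free Brownian motion by a gauge operator of norm one. That state is not a trace on the algebra generated by both processes.
\end{remark}

\begin{remark}
We do not determine the best constant in operator norm in Corollary~\ref{C1}. Nor do we treat tuples whose covariance matrices are not proportional to each other.
\end{remark}

\section{Auxiliary results}

The facts on free cumulants used here can be found in \cite{NS}. Cumulants are multilinear and cyclically invariant, and mixed cumulants of free variables vanish. For self-adjoint arguments, reversing their order conjugates the cumulant. Sorting non-crossing partitions by the block of the first point gives, for centered $x_0$,
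\begin{equation}\label{mc}
\tau(x_0x_1\cdots x_m)=\sum_{r\ge1}\ \sum_{1\le p_1<\dots<p_r\le m}\kappa_{r+1}(x_0,x_{p_1},\dots,x_{p_r})\prod_{l=0}^r\tau(F_l).
\end{equation}
Here $F_0,\dots,F_r$ are the products into which $x_1\cdots x_m$ splits when the factors $x_{p_l}$ are removed.

The number of non-crossing partitions of $r$ points and the modulus of their M\"obius function are at most $4^r$. Hence, for centered $x_l$ with $\|x_l\|\le b$ and $\|x_l\|_2\le\sigma\le b$,
\begin{equation}\label{cum}
|\kappa_r(x_1,\dots,x_r)|\le16^r\sigma^2b^{r-2},\qquad r\ge2 .
\end{equation}
For free centered self-adjoint $x_j$ we have Voiculescu's inequality \cite{Vo86}
\begin{equation}\label{Voi}
\Big\|\sum x_j\Big\|\le2\Big(\sum\|x_j\|_2^2\Big)^{1/2}+\max\|x_j\| .
\end{equation}
For a standard semicircular family the elements $\wick{Y_jY_k}$ are orthonormal, and every linear combination $x$ of them satisfies (see \cite[Section 5.3]{BS})
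\begin{equation}\label{Haa}
\|x\|\le3\|x\|_2 .
\end{equation}

\begin{lemma}\label{Lnorm}
Let $x$ be bounded, self-adjoint and centered, with $|\kappa_r(x,\dots,x)|\le\alpha^2\beta^{r-2}$ for $r\ge2$. Then $\|x\|\le2\alpha+\beta$.
\end{lemma}

\begin{proof}
We may assume $\alpha>0$. Let $\ell$ be the unilateral shift and $\rho=1/(\alpha+\beta)$. By \cite{Vo86}, the moments of $x$ are the vacuum moments of $\rho^{-1}\ell^*+\sum_{r\ge2}\kappa_r\rho^{r-1}\ell^{r-1}$. This operator has norm at most $\rho^{-1}+\alpha^2\rho/(1-\beta\rho)=2\alpha+\beta$.
\end{proof}

The operator $L$ on $\mathbb R^n$ satisfies $L\one_{[1,k]}=\delta_k-\delta_{k+1}$, where $\delta_{n+1}:=0$. Summation by parts gives
\begin{equation}\label{Linv}
L^{-1}=\sum_{k=1}^n\one_{[1,k]}\one_{[1,k]}^{\mathsf T}.
\end{equation}
Let $p_t(x,y)$ denote the entries of $P_t$.

\begin{lemma}\label{Lheat}
The matrix $P_t$ is symmetric and substochastic. There is $c_1\ge1$ such that, with $\theta_t:=c_1t^{-1/4}$, for all $n$, all $t>0$ and all intervals $J$,
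\begin{gather}
p_t(x,y)\le\theta_t^2,\qquad |P_t\delta_x|_2\le\theta_t,\label{h1}\\
|LP_tf|_1\le ct^{-1}|f|_1,\qquad |LP_t\one_J|_1\le ct^{-1/2}.\label{h2}
\end{gather}
Moreover, for each fixed $s>0$,
\begin{equation}\label{h3}
\int_s^\infty\sum_{x,y}p_t(x,y)^3\,dt\sim\frac{n\log n}{2\sqrt3\,\pi},\qquad n\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
The operator $-L$ generates a random walk reflected at the left end and killed at the right end, which gives the first claim. The normalized eigenvectors of $L$ are $2(2n+1)^{-1/2}\cos(\vartheta_l(x-\frac12))$, where $\vartheta_l=\frac{(2l-1)\pi}{2n+1}$ and $1\le l\le n$. The eigenvalues are $\lambda_l=4\sin^2(\vartheta_l/2)\ge cl^2/n^2$. Hence $p_t(x,y)\le 2n^{-1}\sum_le^{-t\lambda_l}\le ct^{-1/2}$, and \eqref{h1} follows.

Let $q_t=e^{t\Delta}\delta_0$, where $\Delta$ is the discrete Laplacian on $\mathbb Z$. This distribution is symmetric and unimodal, has variance $2t$, and satisfies $q_t(0)\le ct^{-1/2}$. Its first and second differences therefore obey
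\[
|\nabla q_t|_1=2q_t(0)\le ct^{-1/2},\qquad |\Delta q_t|_1\le|\nabla q_{t/2}|_1^2\le c/t .
\]
Extend functions from $\{1,\dots,n\}$ to $\mathbb Z$ evenly about $1/2$ and oddly about $n+1$. This extension intertwines $L$ and $-\Delta$. Its adjoint $\Phi$ is a contraction in $\ell^1$ which fixes the functions supported on $\{1,\dots,n\}$. We have $P_t\delta_x=\Phi q_t(\cdot-x)$ for $1\le x\le n+1$. This gives \eqref{h2}, because $L\one_J$ is a difference of at most two vectors $\delta_k-\delta_{k+1}$.

The same representation shows that
\[
\sum_{x=1}^n|P_t\delta_x-q_t(\cdot-x)|_{\ell^1(\mathbb Z)}\le2\sum_y|y|\,q_t(y)\le2\sqrt{2t}.
\]
Since both kernels are at most $ct^{-1/2}$, we obtain
\[
\Big|\sum_{x,y}p_t(x,y)^3-n\sum_yq_t(y)^3\Big|\le ct^{-1/2}.
\]
The integral of the right-hand side over $t\le n^2$ is $O(n)$. By the local limit theorem, $\sum_yq_t(y)^3\sim(4\sqrt3\,\pi t)^{-1}$ as $t\to\infty$. Finally, the range $t\ge n^2$ contributes at most
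\[
\int_{n^2}^\infty\theta_t^2\operatorname{Tr}P_{2t}\,dt\le\frac cn\sum_l\lambda_l^{-1}\le cn .
\]
This proves \eqref{h3}.
\end{proof}

\section{Expansion of the velocity along the heat flow}

In Sections~4 and 5 we assume \eqref{K}. Define $t_0$ by $K\theta_{t_0}=c_2$, where $c_2\le1/200$ will be fixed in Section~5. The constants $c$ of the present section do not depend on $c_2$.

\subsection{The interpolating family}
Let $\eta=(\eta_i)_{i\in\mathcal I}$ be a standard semicircular family free from $\xi$. Put
\[
R_t=(1-P_t^2)^{1/2},\qquad Z_t(f)=\xi(P_tf)+\eta(R_tf).
\]
The covariance of $Z_t$ is the identity. Its cumulants of order $r\ge3$ are $\kappa(P_tf_1,\dots,P_tf_r)$. In particular, $Z_t$ tends in distribution to a standard semicircular family as $t\to\infty$.

By \eqref{K}, cyclic invariance and the Schur test, $|\kappa_r(\xi(f),\dots,\xi(f))|\le|f|_2^2(K|f|_\infty)^{r-2}$. Also $|P_tf|_\infty\le\theta_t|f|_2$ by \eqref{h1}. Lemma~\ref{Lnorm} now gives
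\begin{equation}\label{norms}
\|\xi(f)\|\le2|f|_2+K|f|_\infty,\qquad \|Z_t(f)\|\le3|f|_2\quad(t\ge t_0).
\end{equation}

Fix $t\ge t_0$ and write $\theta=\theta_t$. We use the basis $g_i=g_i^t:=\theta^{-1}P_t\delta_i$ of $H$, and we set
\[
z_i=Z_t(g_i),\qquad \Gamma_{ij}=\langle g_i,g_j\rangle .
\]
Then $|\Gamma_{ij}|\le1$, $\|z_i\|\le3$ and $|g_i|_1\le1/\theta$.

Let $\mathcal A_\rho$ be the Banach $*$-algebra of power series $F=\sum_wF_w\z_w$ in non-commuting self-adjoint indeterminates $\z_i$, $i\in\mathcal I$, with norm $N_\rho(F)=\sum_w|F_w|\rho^{|w|}$. Here $w$ runs over the words in $\mathcal I$, and $|w|$ is the length of $w$. For a word $w=w_1\dots w_r$ and a monomial $F=\z_{j_1}\cdots\z_{j_m}$ define
\[
\langle F\rangle_w=\sum_{p_1<\dots<p_r}\ \prod_{l=1}^r\Gamma_{w_l\,j_{p_l}}\prod_{l=0}^r\tau(F_l(z)),
\]
with $F_l$ as in \eqref{mc}, and extend linearly to polynomials. Thus $\langle F\rangle_\emptyset=\tau(F(z))$.

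Let $A=\xi(f)+\eta(f')$. Then $\kappa_2(A,z_j)=\langle P_tf+R_tf',g_j\rangle$. Since $P_tg_j=\theta\sum_v\Gamma_{vj}\delta_v$, for $r\ge2$ we have
\begin{equation}\label{high}
\kappa_{r+1}(A,z_{j_1},\dots,z_{j_r})=\theta^r\sum_{|v|=r}\kappa(f,v)\prod_{l=1}^r\Gamma_{v_lj_l},
\end{equation}
where $\kappa(f,v):=\kappa(f,v_1,\dots,v_r)$. By \eqref{K},
\begin{equation}\label{row}
\sum_{|v|=r}|\kappa(f,v)|\le K_{r+1}|f|_1\le K^{r-1}|f|_1 .
\end{equation}

\subsection{Conjugate variables of all orders}

\begin{lemma}\label{Lconj}
There are series $\Xi_w\in\mathcal A_{10}$, continuous in $t\ge t_0$, such that $N_{10}(\Xi_w)\le20^{|w|}$ and
\begin{equation}\label{conj}
\tau(\Xi_w(z)F(z))=\langle F\rangle_w
\end{equation}
for all words $w$ and all polynomials $F$. Moreover,
\begin{equation}\label{second}
N_{10}\big(\Xi_{jk}-\z_k\z_j+\Gamma_{jk}\big)\le cK\theta .
\end{equation}
\end{lemma}

\begin{proof}
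Put $a(i,v)=\theta^{|v|}\kappa(P_tg_i,v)$ for $|v|\ge2$. By \eqref{row},
\begin{equation}\label{small}
\sum_{|v|\ge2}|a(i,v)|\,20^{|v|-1}\le\sum_{r\ge2}(20K\theta)^{r-1}\le40K\theta\le\frac15 .
\end{equation}
Formulas \eqref{mc} and \eqref{high} with $A=z_i$ give
\[
\tau(z_iF(z))=\langle F\rangle_i+\sum_{|v|\ge2}a(i,v)\langle F\rangle_v .
\]
Now consider $\langle\z_iF\rangle_w$. Either the first factor $\z_i$ is one of the removed factors, or it belongs to the first remaining product. In the second case we apply the last formula to that product. Writing $w=w_1w'$, we obtain
\begin{equation}\label{rec}
\langle\z_iF\rangle_w=\Gamma_{iw_1}\langle F\rangle_{w'}+\langle F\rangle_{iw}+\sum_{|v|\ge2}a(i,v)\langle F\rangle_{vw}.
\end{equation}
Here and below the term with $\Gamma_{iw_1}$ is absent if $w$ is empty.

Accordingly, we look for a solution of
\begin{equation}\label{fix}
\Xi_\emptyset=1,\qquad \Xi_{iw}=\Xi_w\z_i-\Gamma_{iw_1}\Xi_{w'}-\sum_{|v|\ge2}a(i,v)\Xi_{vw}.
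\end{equation}
Consider the families $(\Xi_w)$ with $\Xi_\emptyset=1$ in the unit ball of the norm $\sup_w20^{-|w|}N_{10}(\Xi_w)$. By \eqref{small}, the right-hand side of \eqref{fix} maps this set into itself, with Lipschitz constant at most $\frac12+\frac1{400}+\frac15<\frac34$. Hence it has a fixed point. The map, and therefore the fixed point, depends continuously on $t$.

To prove \eqref{conj}, let $\mathcal E_w(F)$ be the difference of its two sides. For a monomial of degree $m$ we have $|\langle F\rangle_w|\le\binom m{|w|}3^{m-|w|}\le4^m$. Thus
\[
\mathcal N:=\sup|\mathcal E_w(F)|\,20^{-|w|}10^{-\deg F}<\infty,
\]
where the supremum is over all words and monomials. We have $\mathcal E_\emptyset=0$, and by \eqref{rec} and \eqref{fix},
\[
\mathcal E_{iw}(F)=\mathcal E_w(\z_iF)-\Gamma_{iw_1}\mathcal E_{w'}(F)-\sum_{|v|\ge2}a(i,v)\mathcal E_{vw}(F).
\]
It follows that $\mathcal N\le\frac34\mathcal N$, so $\mathcal N=0$.

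Finally, \eqref{fix} and \eqref{small} give $N_{10}(\Xi_k-\z_k)\le cK\theta$ and $N_{10}(\Xi_{jk}-\Xi_k\z_j+\Gamma_{jk})\le cK\theta$. These two bounds imply \eqref{second}.
\end{proof}

\subsection{The continuity equation}

\begin{lemma}\label{Lvel}
There are self-adjoint series $U_t(f)\in\mathcal A_{10}$, linear in $f\in H$ and continuous in $t\ge t_0$, such that for all polynomials $F$
\begin{equation}\label{cont}
\tau\big(\dot Z_t(f)F(z)\big)=\tau\big(U_t(f)(z)F(z)\big),
\end{equation}
where the dot is the derivative in $t$. They satisfy
\begin{equation}\label{U1}
N_{10}(U_t(f))\le cK\theta^2|LP_tf|_1
\end{equation}
and
\begin{equation}\label{U2}
N_{10}\Big(U_t(f)+\theta^2\sum_{j,k}\kappa(LP_tf,j,k)(\z_k\z_j-\Gamma_{jk})\Big)\le cK^2\theta^3|LP_tf|_1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\dot Z_t(f)=-\xi(LP_tf)+\eta(LP_t^2R_t^{-1}f)$. Hence $\kappa_2(\dot Z_t(f),z_j)=0$ for all $j$. By \eqref{mc}, \eqref{high} and \eqref{conj}, the identity \eqref{cont} holds for the series
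\[
-\sum_{|v|\ge2}\theta^{|v|}\kappa(LP_tf,v)\,\Xi_v .
\]
This series satisfies \eqref{U1} and \eqref{U2} by \eqref{row} and Lemma~\ref{Lconj}. The operator $\dot Z_t(f)$ and the quadratic polynomial in \eqref{U2} are self-adjoint. Therefore the adjoint series has the same three properties, and we let $U_t(f)$ be the average of the two.
\end{proof}

\section{Edgeworth expansion of the path}

In this section we prove Theorem~\ref{T3}.

\subsection{Construction of the flow}
We construct self-adjoint families $\tilde Z_t$, $t\ge t_0$, in the algebra generated by $\xi$ and $\eta$. They have the same distribution as $Z_t$ and satisfy
\begin{equation}\label{ode}
\tilde Z_{t_0}=Z_{t_0},\qquad \frac d{dt}\tilde Z_t(f)=U_t(f)\big((\tilde Z_t(g_i^t))_{i\in\mathcal I}\big).
\end{equation}
Suppose that this has been done up to a time $s\ge t_0$. It suffices to continue the construction to $[s,2s]$.

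On this interval we use the fixed basis $(g_i^s)$. Each $g_i^t$ is a combination of the $g_j^s$ with non-negative coefficients of sum at most $\theta_s/\theta_t<2$. Make the corresponding linear substitution in $U_t(g_i^s)$. This yields self-adjoint series $u_i^t\in\mathcal A_5$, continuous in $t$. By \eqref{U1} and \eqref{h2},
\[
N_5(u_i^t)\le\frac{cK\theta_t^2}{t\,\theta_s}\le\frac{cc_2}{s}\le\frac1{4s},
\]
where the last inequality fixes our choice of $c_2$.

In the coordinates $y_i(t)=\tilde Z_t(g_i^s)$, equation \eqref{ode} reads $\dot y_i=u_i^t(y)$. Its right-hand side is Lipschitz on the set of tuples of norm at most $4$. By \eqref{norms} we have $\|y(s)\|\le3$. Hence there is a self-adjoint solution on $[s,2s]$, and it has norm at most $4$.

It remains to identify the distribution of $y(t)$. Let $z_i(t)=Z_t(g_i^s)$, and put
\[
\varphi_t(F)=\tau(F(y(t)))-\tau(F(z(t))).
\]
Then $\varphi_s=0$ and $|\varphi_t(F)|\le2N_4(F)$. Let $D_t$ be the derivation with $D_t\z_i=u_i^t$. Since $m\rho^{m-1}(\rho'-\rho)\le(\rho')^m$, we have
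\begin{equation}\label{loss}
N_\rho(D_tF)\le\frac{N_{\rho'}(F)}{4s(\rho'-\rho)},\qquad4\le\rho<\rho'\le5 .
\end{equation}
For polynomials $F$ we have
\begin{equation}\label{int}
\varphi_t(F)=\int_s^t\varphi_r(D_rF)\,dr .
\end{equation}
Indeed, for the term with $y$ this is the chain rule. For the term with $z$ it follows from the chain rule, the trace property and \eqref{cont}. By \eqref{loss}, the identity \eqref{int} extends to $F\in\mathcal A_\rho$ with $\rho>4$.

We now use Ovsyannikov's iteration. Apply \eqref{int} $m$ times, lowering the radius from $5$ to $4$ in steps of $1/m$. This gives
\[
|\varphi_t(F)|\le\frac{s^m}{m!}\Big(\frac m{4s}\Big)^m2N_5(F)\le2\Big(\frac e4\Big)^mN_5(F).
\]
Letting $m\to\infty$ we get $\varphi_t=0$, as required.

\subsection{The limit and the quadratic term}
By \eqref{U1} and \eqref{h2}, the right-hand side of \eqref{ode} has norm at most $cKt^{-3/2}|f|_1$. Hence $Y(f):=\lim_{t\to\infty}\tilde Z_t(f)$ exists in norm, and $Y$ is a standard semicircular family. The same bound gives
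\[
\|\tilde Z_t(P_t\delta_i)-Y(P_t\delta_i)\|\le cK\theta_t^2 .
\]
Both operators on the left have norm at most $3\theta_t$. So, by \eqref{row}, replacing $\tilde Z_t$ by $Y$ in the quadratic term of \eqref{U2} changes that term by at most $cK^2\theta_t^3|LP_tf|_1$. Integrating \eqref{ode}, we obtain
\begin{equation}\label{rem}
\|Z_{t_0}(f)-Y(f)-Q(f)\|\le cK^2\int_{t_0}^\infty\theta_t^3\,|LP_tf|_1\,dt .
\end{equation}

\subsection{Completion of the proof of Theorem~\ref{T3}}
Let $f$ be the indicator of $J\times\{a\}$, and put $\psi(t)=|LP_tf|_1$. By \eqref{h2},
\[
\psi(t)\le c\min(t^{-1/2},|J|/t).
\]
The right-hand side of \eqref{rem} is therefore at most $cK^2t_0^{-1/4}\le cK$.

Next, $\xi(f)-Z_{t_0}(f)=\xi((1-P_{t_0})f)-\eta(R_{t_0}f)$. We have $|(1-P_{t_0})f|_\infty\le1$ and
\[
|(1-P_{t_0})f|_2^2\le|R_{t_0}f|_2^2=\int_0^{2t_0}\langle f,LP_tf\rangle\,dt\le\int_0^{2t_0}\psi(t)\,dt\le cK^2 .
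\]
By \eqref{norms}, $\|\xi(f)-Z_{t_0}(f)\|\le cK$. This proves the first bound in \eqref{exp}.

For the second bound, note that $0\le\langle P_t\delta_j,P_s\delta_{j'}\rangle\le\theta_{t+s}^2$. By \eqref{row},
\begin{align*}
\|Q(f)\|_2^2&\le cK_3^2\int_{t_0}^\infty\!\int_{t_0}^t\frac{\psi(t)\psi(s)}{t+s}\,ds\,dt\\
&\le cK_3^2\int_1^\infty\frac{\psi(t)}{\sqrt t}\,dt\le cK_3^2\log(2+|J|).
\end{align*}
It remains to apply \eqref{Haa}. \qed

\section{Strong approximation for bounded free summands}

In this section we prove Theorem~\ref{T1}. By scaling we may assume $b=1$, and we discard the summands with $\sigma_j=0$.

\subsection{Passage to equal time steps}
First suppose that there are finitely many summands. Let $I_j=(V_{j-1},V_j]$. For $f\in L^2(\mathbb R_+)$ denote by $\bar f_j$ the mean of $f$ over $I_j$. Let $\zeta_a(f)$, $1\le a\le d$, be a centered semicircular family with covariance $\delta_{aa'}\langle f,f'\rangle$, free from the $X_j$. Put
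\[
\hat X_a(f)=\sum_j\bar f_jX_{j,a}+\zeta_a\Big(f-\sum_j\bar f_j\one_{I_j}\Big).
\]
This family also has covariance $\delta_{aa'}\langle f,f'\rangle$, and $\hat X(\one_{(0,V_k]})=S_k$.

Let $n$ be an integer not less than the total variance, and put $\xi_{x,a}=\hat X_a(\one_{(x-1,x]})$ for $1\le x\le n$. The coefficient of $X_{j,a}$ in $\xi_{x,a}$ is $\phi_j(x)=|I_j\cap(x-1,x]|/\sigma_j^2$. These coefficients satisfy
\[
\sum_x\phi_j(x)=1,\qquad \sum_j\sigma_j^2\phi_j(x)\le1 .
\]
For $r\ge3$ we have
\[
\kappa_r(\xi_{x_1,a_1},\dots,\xi_{x_r,a_r})=\sum_j\phi_j(x_1)\cdots\phi_j(x_r)\,\kappa_r(X_{j,a_1},\dots,X_{j,a_r}).
\]
Hence \eqref{cum} gives $K_r\le16^rd^{r-1}$. Thus \eqref{K} holds with $K=16^3d^2$, and $K_3\le d^2\gamma$.

\subsection{Completion of the proof of Theorem~\ref{T1}}
Let $Y$ be given by Theorem~\ref{T3}. Apply the interpolation just described to $Y$, with unit intervals and a new semicircular family. This gives a free Brownian motion with $B_a(x)-B_a(x-1)=Y_{x,a}$ for $1\le x\le n$.

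Put $u_k=\lceil V_k\rceil$. By \eqref{Voi},
\[
\Big\|S_k-\sum_{x\le u_k}\xi_x\Big\|=\|\hat X(\one_{(V_k,u_k]})\|\le5,\qquad \|B(V_k)-B(u_k)\|\le2 .
\]
Now \eqref{main} follows from \eqref{exp}, applied to the intervals $J=(u_k,u_l]$.

For an infinite sequence, let $B^{(m)}$ be the Brownian motion constructed for the first $m$ summands. Take a tracial ultraproduct of the corresponding extensions. It contains $\mathcal M$, and the sequences $(B^{(m)}(t))_m$ define in it a free Brownian motion which satisfies \eqref{main}. \qed

\section{Asymptotics of the least mean square error}

In this section we prove Theorem~\ref{T2}. Take $\xi_{x,a}=X_{x,a}$ for $x\le n$. By \eqref{cum}, condition \eqref{K} holds with $K=16^3d^2\|X_1\|$.

Let $(\phi_l)$ be an orthonormal basis of $H$ with $L\phi_l=\lambda_l\phi_l$. Put $\kappa_{lmp}=\kappa(\phi_l,\phi_m,\phi_p)$ and $\Lambda=\lambda_l+\lambda_m+\lambda_p$, and define
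\begin{equation}\label{A}
\begin{aligned}
A(s)&:=\sum_{l,m,p}\frac{|\kappa_{lmp}|^2e^{-s\Lambda}}{\Lambda}\\
&=\int_s^\infty\sum_{i,j,k}\overline{\kappa(i,j,k)}\,\kappa(P_t\delta_i,P_t\delta_j,P_t\delta_k)\,dt .
\end{aligned}
\end{equation}
By freeness, the integrand equals $|m_3|^2\sum_{x,y}p_t(x,y)^3$. So \eqref{h3} gives, for each fixed $s>0$,
\begin{equation}\label{Aas}
\frac{A(s)}{3n\log n}\to\frac{|m_3|^2}{6\sqrt3\,\pi}.
\end{equation}
For a linear map $e:H\to L^2(\mathcal M)$, formula \eqref{Linv} shows that
\begin{equation}\label{cost}
M(e)^2:=\sum_{k,a}\|e(\one_{[1,k]\times\{a\}})\|_2^2=\sum_l\frac{\|e(\phi_l)\|_2^2}{\lambda_l}.
\end{equation}
Thus $nW_n^2$ is the infimum of $M(\xi-Y)^2$ over all standard semicircular families $Y$ coupled with $\xi$.

\subsection{The upper bound}
In the basis $(\phi_l)$, formula \eqref{Q} becomes
\begin{equation}\label{Qeig}
Q(\phi_l)=\sum_{m,p}\frac{\lambda_l}{\Lambda}\,e^{-t_0\Lambda}\kappa_{lmp}\,\wick{Y(\phi_p)Y(\phi_m)} .
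\end{equation}
By cyclic invariance,
\[
M(Q)^2=\sum_{l,m,p}\frac{\lambda_l}{\Lambda^2}\,e^{-2t_0\Lambda}|\kappa_{lmp}|^2=\frac13A(2t_0).
\]
For the coupling of Theorem~\ref{T3} we get $M(\xi-Y)\le(A(2t_0)/3)^{1/2}+cK\sqrt{nd}$. Together with \eqref{Aas}, this proves the upper bound.

\subsection{The lower bound}
Consider any coupling, and put $e=\xi-Y$ and $M=M(e)$. Fix $s\ge t_0$. For $t\ge s$ write
\[
x_i=\xi(P_t\delta_i),\qquad y_i=Y(P_t\delta_i),\qquad \epsilon_i=x_i-y_i .
\]
By \eqref{norms} and \eqref{h1}, these operators have norm at most $5\theta_s$. Since $\tau(y_iy_jy_k)=0$, we have
\begin{align*}
\kappa(P_t\delta_i,P_t\delta_j,P_t\delta_k)&=\tau(x_ix_jx_k)\\
&=\tau(\epsilon_iy_jy_k)+\tau(\epsilon_jy_ky_i)+\tau(\epsilon_ky_iy_j)+r_{ijk},
\end{align*}
where $|r_{ijk}|\le c\theta_s(\|\epsilon_i\|_2^2+\|\epsilon_j\|_2^2+\|\epsilon_k\|_2^2)$. We insert this into \eqref{A}.

The three linear terms contribute equally. As $e$ is centered, their total contribution is
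\[
3\sum_{l,m,p}\overline{\kappa_{lmp}}\,\frac{e^{-s\Lambda}}\Lambda\,\tau\big(e(\phi_l)\,\wick{Y(\phi_m)Y(\phi_p)}\big).
\]
By the Cauchy--Schwarz inequality and \eqref{cost}, its modulus is at most
\[
3M\Big(\sum_{l,m,p}\frac{\lambda_l}{\Lambda^2}\,e^{-2s\Lambda}|\kappa_{lmp}|^2\Big)^{1/2}\le M\sqrt{3A(s)} .
\]
The remainders contribute at most
\[
cK\theta_s\int_0^\infty\sum_i\|e(P_t\delta_i)\|_2^2\,dt=\tfrac12cK\theta_sM^2 .
\]
Thus $A(s)\le M\sqrt{3A(s)}+cK\theta_sM^2$. Take $s$ so large that $cK\theta_s<1$. Then either $M^2\ge A(s)/3$ or $M\sqrt{3A(s)}\ge(1-cK\theta_s)A(s)$. In both cases
\[
M^2\ge\tfrac13(1-cK\theta_s)^2A(s).
\]
Use \eqref{Aas}, letting first $n\to\infty$ and then $s\to\infty$. Theorem~\ref{T2} is proved. \qed

\section{Strong approximation for unbounded summands}

In this section we prove Theorem~\ref{T4} and Corollary~\ref{C2}. Constants in $O(\cdot)$ may depend on the distribution of $X_1$ and on $(b_n)$.

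\subsection{Passage to bounded summands}
Assume \eqref{tail}. Split the indices into the finite intervals $J_q=\{j:2^{q-1}<b_j\le2^q\}$. For $j\in J_q$ put
\[
X'_{j,a}=X_{j,a}\one_{[0,2^q]}(|X_{j,a}|),
\]
and let $\mu_j$ and $\Sigma_j$ be the mean vector and the covariance matrix of $X_j'$. Then
\begin{equation}\label{trunc}
|\mu_j|\le\int_{x>b_j}x\,d\nu,\qquad \|\Sigma_j^{1/2}-1\|^2\le c(d)\int_{x>b_j}x^2\,d\nu .
\end{equation}
In particular, $\Sigma_j\ge1/2$ outside finitely many of the $J_q$. On the exceptional intervals we use any coupling.

On each other non-empty $J_q$, apply Theorem~\ref{T1} to the tuples $\Sigma_j^{-1/2}(X_j'-\mu_j)$, in the algebra generated by the $X_j$, $j\in J_q$. We may take $b=c(d)2^q$ and, by H\"older's inequality, $\gamma=c(d)T(2^q)$. The second condition in \eqref{tail}, with $n=\max J_q$, shows that the right-hand side of \eqref{main} is $O(2^q)$.

The free product of the extensions obtained for the different $q$ contains a copy of the whole sequence $(X_j)$. It also contains a free Brownian motion, with increments $Y_j=B(j)-B(j-1)$. Summing over $q$, we get
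\begin{equation}\label{blocks}
\Big\|\sum_{j\le n}(X_j'-\mu_j-\Sigma_j^{1/2}Y_j)\Big\|=O(b_n).
\end{equation}

\subsection{Removal of the truncation}
Let $\beta(x)=\#\{j:b_j<x\}$. By \eqref{tail}, $\int\beta\,d\nu<\infty$. If $x>b_n$, then
\[
x\le b_{\beta(x)+1}\le b_n\sqrt{2\beta(x)/n}.
\]
Hence $x^r\min(n,\beta(x))\le2b_n^r\beta(x)$ for all $x\ge0$ and $r=1,2$. It follows that
\[
\sum_{j\le n}\int_{x>b_j}x^r\,d\nu=O(b_n^r),\qquad r=1,2 .
\]
By \eqref{trunc}, both $\sum_{j\le n}\mu_j$ and $\sum_{j\le n}(\Sigma_j^{1/2}-1)Y_j$ have norm $O(b_n)$. So \eqref{blocks} gives $\|\sum_{j\le n}X_j'-B(n)\|=O(b_n)$.

For $C>0$ let $e$ be the infimum of the projections $\one_{[0,\max(b_j,C)]}(|X_{j,a}|)$ over all $j$ and $a$. By \eqref{tail}, $\tau(1-e)\to0$ as $C\to\infty$. The operators $(X_j-X_j')e$ are bounded, and they vanish as soon as $b_j\ge C$. This proves the direct part of Theorem~\ref{T4}.

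\subsection{Necessity}
Suppose that $S_n-B(n)=O(b_n)$ a.u. Taking increments, we find a projection $e$ with $\tau(e)\ge1/2$ and a constant $C$ such that $\|X_{n,a}e\|\le Cb_n$ for all $n$ and $a$. Fix $a$ and let $e_n=\one_{(2Cb_n,\infty)}(|X_{n,a}|)$. Then $\|e_ne\|\le1/2$, so $\tau(ee_n)\le\tau(e_n)/4$.

Put $s=\sum_{n\le m}\tau(e_n)$. By \eqref{Voi}, $\sum_{n\le m}e_n\ge s-2\sqrt s-1$. Therefore
\[
\tau(e)(s-2\sqrt s-1)\le s/4,
\]
and $s$ is bounded uniformly in $m$. Theorem~\ref{T4} is proved. \qed

\medskip
\emph{Proof of Corollary~\ref{C2}.} In both parts, necessity follows from the converse in Theorem~\ref{T4}.

For sufficiency in (1), take $b_n=\varepsilon_nn^{1/p}$. If $\varepsilon_n\downarrow0$ slowly enough, then $b_n$ is non-decreasing, $b_n\ge n^{1/(2p)}$, and the series in \eqref{tail} converges. For $p>2$ the second condition in \eqref{tail} holds because $T(t)=O(1+t^{3-p})$. For $p=2$ we have $T(t)=o(t)$, and we require in addition that $\varepsilon_n\ge\sup_{t\ge n^{1/4}}T(2t)/t$. Then the second condition holds as well.

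For sufficiency in (2), take $b_n=C\log^{1/\alpha}(n+n_0)$ with large $C$ and $n_0$. Here $T$ is bounded and $\sqrt{\log n}=O(b_n)$. \qed

\section{Approximation of the free empirical process}

In this section we prove Theorem~\ref{T5}. Let $\Pi$ be free from the $\omega_j$ and have the Marchenko--Pastur law with all free cumulants equal to $n$. Put
\[
\Pi_k=n^{-1}\Pi^{1/2}E(k/n)\Pi^{1/2},\qquad0\le k\le n .
\]

\begin{lemma}
The increments $\Pi_k-\Pi_{k-1}$ are free, and all free cumulants of each of them equal $1$.
\end{lemma}

\begin{proof}
Let $G$ be an $N\times nN$ matrix of independent complex Gaussian entries of variance $1/N$. Let $\pi_k$ be the projection onto the first $kN$ coordinates. The family $(G\pi_kG^*)_k$ has independent Wishart increments. By asymptotic freeness \cite{Vo91}, it converges as $N\to\infty$ to a family with the stated distribution.

Write $G=(GG^*)^{1/2}O$. The matrix $O$ is independent of $GG^*$ and is distributed as the first $N$ rows of a Haar unitary matrix. The unitarily invariant matrix $GG^*$ converges to $\Pi$ and is asymptotically free from $(O\pi_kO^*)_k$. The family $(nO\pi_kO^*)_k$ converges to $n$ times the compression of $(\one_{[0,k/n]}(\omega_1))_k$ by a free projection of trace $1/n$. By \cite[Lecture 14]{NS}, this operation multiplies all joint free cumulants by $n$. So the limit is $(E(k/n))_k$.
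\end{proof}

By \eqref{Voi}, $\|E(k/n)-k\|\le c\sqrt n$. Also $\|n^{-1/2}\Pi^{1/2}-1\|\le n^{-1/2}$. Hence
\begin{equation}\label{depois}
\Big\|\Pi_k-\frac kn\Pi-\big(E(k/n)-k\big)\Big\|\le c .
\end{equation}

By Theorem~\ref{T1} there is a free Brownian motion with $\|\Pi_k-k-B(k)\|\le c\sqrt{\log n}$ for $k\le n$. Put $B^\circ(t)=n^{-1/2}(B(nt)-tB(n))$. Since $\Pi_n=\Pi$, the bound \eqref{depois} gives the upper estimate at the points $t=k/n$. Between two such points $E$ varies by at most $4$ in norm, by monotonicity and \eqref{Voi}, and $\sqrt nB^\circ$ varies by at most $2$. This proves the upper bound.

Conversely, consider a coupling with error $M/\sqrt n$, and choose $\Pi$ free from both $E$ and $B^\circ$. The variable $(\Pi-n-1)/\sqrt n$ has the density
\[
\frac{\sqrt{4-y^2}}{2\pi}\cdot\frac n{n+1+\sqrt n\,y},\qquad|y|\le2 .
\]
This is the semicircle density times $1+O(n^{-1/2})$, so the two quantile functions differ uniformly by $O(n^{-1/2})$. Hence there is a standard semicircular function $s$ of $\Pi$ with $\|\Pi-n-\sqrt n\,s\|\le c$.

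The variables $B(k)=\sqrt nB^\circ(k/n)+ks/\sqrt n$ form a free Brownian motion at integer times. By \eqref{depois}, $\|\Pi_k-k-B(k)\|\le M+c$ for $k\le n$. The centered increments of $\Pi_k$ have third moment $1$. Theorem~\ref{T2} therefore gives $M\ge c^{-1}\sqrt{\log n}$ for large $n$. \qed

\begin{thebibliography}{99}

\bibitem{BM} M. Banna and T. Mai, \emph{Berry--Esseen bounds for the multivariate $\mathcal B$-free CLT and operator-valued matrices}, arXiv:2105.02044.

\bibitem{BV} H. Bercovici and D. Voiculescu, \emph{Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables}, Probab. Theory Related Fields 103 (1995).

\bibitem{BLW} I. Berkes, W. Liu and W. B. Wu, \emph{Koml\'os--Major--Tusn\'ady approximation under dependence}, Ann. Probab. 42 (2014).

\bibitem{BS} P. Biane and R. Speicher, \emph{Stochastic calculus with respect to free Brownian motion and analysis on Wigner space}, Probab. Theory Related Fields 112 (1998).

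\bibitem{BiV} P. Biane and D. Voiculescu, \emph{A free probability analogue of the Wasserstein metric on the trace-state space}, Geom. Funct. Anal. 11 (2001).

\bibitem{Bo} T. Bonis, \emph{Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem}, Probab. Theory Related Fields 178 (2020).

\bibitem{Ce} G. C\'ebron, \emph{A quantitative fourth moment theorem in free probability theory}, Adv. Math. 380 (2021).

\bibitem{CG08} G. P. Chistyakov and F. G\"otze, \emph{Limit theorems in free probability theory. I}, Ann. Probab. 36 (2008).

\bibitem{CG13} G. P. Chistyakov and F. G\"otze, \emph{Asymptotic expansions in the CLT in free probability}, Probab. Theory Related Fields 157 (2013).

\bibitem{CR} M. Cs\"org\H o and P. R\'ev\'esz, \emph{Strong Approximations in Probability and Statistics}, Academic Press, 1981.

\bibitem{DGS} Y. Dabrowski, A. Guionnet and D. Shlyakhtenko, \emph{Free transport for convex potentials}, New Zealand J. Math. 52 (2021).

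\bibitem{Ei} U. Einmahl, \emph{Extensions of results of Koml\'os, Major, and Tusn\'ady to the multivariate case}, J. Multivariate Anal. 28 (1989).

\bibitem{FN} M. Fathi and B. Nelson, \emph{Free Stein kernels and an improvement of the free logarithmic Sobolev inequality}, Adv. Math. 317 (2017).

\bibitem{GS} A. Guionnet and D. Shlyakhtenko, \emph{Free monotone transport}, Invent. Math. 197 (2014).

\bibitem{Je} D. Jekel, \emph{Conditional expectation, entropy, and transport for convex Gibbs laws in free probability}, Int. Math. Res. Not. (2022).

\bibitem{Ka} V. Kargin, \emph{Berry--Esseen for free random variables}, J. Theoret. Probab. 20 (2007).

\bibitem{KM} Y.-H. Kim and E. Milman, \emph{A generalization of Caffarelli's contraction theorem via (reverse) heat flow}, Math. Ann. 354 (2012).

\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, \emph{An approximation of partial sums of independent RV's, and the sample DF. I, II}, Z. Wahrsch. Verw. Gebiete 32 (1975) and 34 (1976).

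\bibitem{MS} M. Maejima and N. Sakuma, \emph{The Berry--Esseen estimate in the free central limit theorem}, arXiv:2608.05866.

\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.

\bibitem{OV} F. Otto and C. Villani, \emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal. 173 (2000).

\bibitem{Sa} A. I. Sakhanenko, \emph{Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed}, Trudy Inst. Mat. (Novosibirsk) 3 (1984).

\bibitem{Sh} Y. Shenfeld, \emph{Exact renormalization groups and transportation of measures}, Ann. Henri Poincar\'e 25 (2024).

\bibitem{Sp} R. Speicher, \emph{A new example of `independence' and `white noise'}, Probab. Theory Related Fields 84 (1990).

\bibitem{Vo85} D. Voiculescu, \emph{Symmetries of some reduced free product $C^*$-algebras}, Lecture Notes in Math. 1132, Springer, 1985.

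\bibitem{Vo86} D. Voiculescu, \emph{Addition of certain non-commuting random variables}, J. Funct. Anal. 66 (1986).

\bibitem{Vo91} D. Voiculescu, \emph{Limit laws for random matrices and free products}, Invent. Math. 104 (1991).

\bibitem{Vo98} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory. V}, Invent. Math. 132 (1998).

\bibitem{Za} A. Yu. Zaitsev, \emph{Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments}, ESAIM Probab. Statist. 2 (1998).

\end{thebibliography}

\end{document}
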